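\documentclass[10pt,reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem*{theorem*}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}
\newcommand{\R}{\mathbb{R}}
\newcommand{\G}{\mathcal{G}}

\begin{document}

\title{An Asymptotic Upper Bound Theorem for Fiber Polytopes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The fiber polytopes of Billera and Sturmfels include monotone path polytopes and secondary polytopes. We determine how many vertices they can have. For projections of $d$-polytopes with $n$ vertices to $\R^k$, with $d$ and $k$ fixed, the maximum is $\Theta(n^{\lfloor (k+2)(d-k-1)/2\rfloor})$. In particular, the largest number of coherent monotone paths is $\Theta(n^{\lfloor 3(d-2)/2\rfloor})$, which answers a question of Athanasiadis, De Loera, Reiner, and Santos. Our bounds are uniform in $d$. At the other extreme, they show that the largest number of regular triangulations of $n$ points in $\R^k$ is $(n!)^{\lfloor (k-1)/2\rfloor+o(1)}$.
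\end{abstract}

\maketitle

\section{Introduction}

Billera and Sturmfels \cite{BS} attached to every projection of polytopes $P\to Q$ a \emph{fiber polytope}, whose faces are the coherent subdivisions of $Q$ by faces of $P$. Two cases have received the most attention. When $Q$ is a segment, one obtains the \emph{monotone path polytope}, whose vertices are the coherent monotone paths on $P$. When $P$ is a simplex, one obtains the \emph{secondary polytope} of \cite{GKZ}, whose vertices are the regular triangulations of a point configuration.

These vertices have been counted for special families. For example, Black and De Loera \cite{BD} showed that the $n$-dimensional cross-polytope has $3^{n-1}-1$ coherent monotone paths, and this bounds their number on every centrally symmetric polytope with $2n$ vertices. What has been missing is an analog of McMullen's Upper Bound Theorem \cite{McM}: how large can a fiber polytope be?

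Athanasiadis, De Loera, Reiner, and Santos \cite{ADRS} raised this problem for monotone paths on $d$-polytopes with $n$ vertices. They found $\Theta(n^{d-2})$ coherent paths on the cyclic polytope, proved the general bound $O(n^{3d-6})$, and asked about the true order of growth. For secondary polytopes, Padrol, Philippe, and Santos \cite{PPS} constructed $n$ points in $\R^k$ with at least $(n!)^{\lfloor (k-1)/2\rfloor-o(1)}$ regular triangulations, while the usual count of regions in a hyperplane arrangement gives at most $(n!)^{k+1+o(1)}$ (see \cite{DRS}). We are not aware of better published exponents in either case.

In this paper, we close both gaps and treat every case in between. Let $V_k(n,d)$ be the largest number of vertices of the fiber polytope of a projection from a $d$-polytope with at most $n$ vertices onto a $k$-polytope. Logarithms are natural.

\begin{theorem}\label{thm:main}
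Fix $k\ge1$. For $n>d\ge k+2$, put
\[c=d-k-1,\qquad q=\left\lfloor\frac{k-1}{2}\right\rfloor,\qquad E=\left\lfloor\frac{(k+2)c}{2}\right\rfloor .\]
There is a constant $C$, depending only on $k$, for which the following hold with $K=C$ if $k\le 2$ and $K=(\log 4c)^C$ if $k\ge3$.
\begin{enumerate}
\item[(a)] We have $V_k(n,d)\le K^{c}\,c^{qc}\,(n/c)^{E}$.
\item[(b)] We have $V_k(n,d)\ge K^{-c}\,c^{qc}\,(n/c)^{E}$.
\item[(c)] For fixed $d$, we have $V_k(n,d)=\Theta(n^E)$. The largest number of coherent monotone paths on a $d$-polytope with at most $n$ vertices is
\[\big(\Theta(n/d)\big)^{\lfloor 3(d-2)/2\rfloor}\]
for all $n>d\ge3$, with absolute implied constants.
\item[(d)] The largest number of regular triangulations of $n$ points in $\R^k$ is $(n!)^{q+o(1)}$.
\end{enumerate}
\end{theorem}

Thus the cyclic polytope with its natural projection has fewer than the maximum number of coherent paths by a power of $n$ whenever $d\ge4$. The lower bound in (d) is the theorem of \cite{PPS}, and our contribution there is the matching upper bound. We do not determine the best value of $K$, nor whether it can be taken constant for $k\ge 3$.

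A coherent path on a centrally symmetric polytope visits at most about half of the vertices \cite{BD}. In fixed dimension, this restriction does not affect the order of the number of paths.

\begin{cor}\label{cor:cs}
For fixed $k$ and $d$, the order $\Theta(n^E)$ is attained by centrally symmetric $d$-polytopes with at most $2n$ vertices, that is, by projections of the $n$-dimensional cross-polytope.
\end{cor}

Coherent monotone paths are the paths from the minimum to the maximum that the shadow vertex pivot rule can follow. Black and Xue \cite{BX} recently showed that all of them can be exponentially long in the number of facets. Part (c) measures how many such paths there can be to choose from.

\section{Background}

We refer to \cite{DRS} for regular subdivisions and fiber polytopes. From now on, implied constants depend only on $k$ unless $d$ is said to be fixed.

\begin{defn}
Let $a_1,\dots,a_n\in\R^k$, with repetitions allowed, and let $h\in\R^n$ be a vector of \emph{heights}. A \emph{cut} of $h$ is a set $\{i: h_i\le f(a_i)\}$, where $f$ is an affine function. It is a \emph{face} if $f$ can be chosen with $f(a_i)\le h_i$ for all $i$. A \emph{cell} is a face whose points affinely span $\R^k$. The set $T(h)$ of cells is the \emph{regular subdivision} induced by $h$. The \emph{excess} of a cell $S$ is $|S|-k-1$, and $T(h)$ is a \emph{triangulation} if every cell has excess zero.
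\end{defn}

A \emph{configuration} is a list of points $(a_i,b_i)\in\R^k\times\R^{c+1}$ such that the $a_i$ affinely span $\R^k$. Let $P$ be its convex hull, and let $Q$ be the convex hull of the $a_i$. Up to scaling, the fiber polytope $\Sigma\subset\R^{c+1}$ is the Minkowski integral of the fibers of $P\to Q$. Each $\omega\in\R^{c+1}$ gives heights $\langle\omega,b_i\rangle$ and hence a subdivision $T(\omega)$.

\begin{theorem*}[Billera and Sturmfels \cite{BS}]
The minimum of $\omega$ on $\Sigma$ is the integral over $Q$ of the lower convex envelope of the points $(a_i,\langle\omega,b_i\rangle)$. Two vectors $\omega,\omega'$ are minimized on the same face of $\Sigma$ if and only if $T(\omega)=T(\omega')$.
\end{theorem*}

We therefore count the \emph{chambers}, or full-dimensional cones, of the normal fan of $\Sigma$. Two standard facts will be used. First, for small $\varepsilon>0$, the subdivision $T(\omega+\varepsilon\omega')$ arises by subdividing each cell of $T(\omega)$ according to $\omega'$. Second, the relatively open cone containing $\omega$ spans the space of all $\omega'$ whose heights are affine on each cell of $T(\omega)$.

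Call a configuration \emph{generic} if its coordinates are algebraically independent over $\mathbb{Q}$.

\begin{lemma}\label{lem:perturb}
A sufficiently small perturbation of a configuration does not decrease the number of vertices of $\Sigma$. Consequently, every configuration of at most $n$ points in $\R^k\times\R^{c'+1}$ with $c'\le c$ has at most $V_k(n,d)$ chambers, and $V_k(n,d)$ is attained by a generic configuration of $n$ points.
\end{lemma}

\begin{proof}
At an interior point of $Q$, the envelope is the value of a linear program with full row rank, a bounded feasible region, and a strictly positive solution. It thus depends continuously on the configuration. By bounded convergence, so does $\Sigma$. Each vertex of $\Sigma$ is then close to a vertex of the perturbed fiber polytope. For the second statement, repeat points and append zero coordinates to obtain $n$ points in $\R^d$, and perturb them to be generic. Their convex hull has dimension $d$ because $n>d$.
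\end{proof}

In particular, for $k=1$ the maximum is attained by a generic linear functional. Besides the Upper Bound Theorem, we need two further results. The first comes from scene analysis.

\begin{theorem*}[Whiteley \cite{Wh}]
Let $a_1,\dots,a_n\in\R^k$ have algebraically independent coordinates, and let $I\subseteq[n]\times[j]$. Regard $h_i-f_l(a_i)$ as a linear form in $h\in\R^n$ and the affine functions $f_1,\dots,f_j$. The forms with $(i,l)\in I$ are linearly independent if and only if every nonempty $I'\subseteq I$ satisfies
\[|I'|\le n'+(k+1)(j'-1),\]
where $n'$ and $j'$ are the numbers of indices $i$ and $l$ occurring in $I'$.
\end{theorem*}

\begin{theorem*}[Ajtai, Chv\'atal, Newborn, and Szemer\'edi \cite{ACNS}]
A set of $m$ points in the plane supports $2^{O(m)}$ straight-line graphs without crossings.
\end{theorem*}

\section{Extremal Fiber Polytopes: Counting Coherent Subdivisions}

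For the upper bound, we realize the rays of the normal fan as simple vertices of auxiliary polytopes. Each such vertex is determined by half of its incidences, which involve at most $E$ points. Choosing these points accounts for the factor $(n/c)^E$, and arranging them into cells accounts for $c^{qc}$. We begin with the fact that makes the vertices simple.

\begin{lemma}\label{lem:indep}
Let the configuration be generic, and let $\omega\ne0$. Let $S_1,\dots,S_j$ be the cells of $T(\omega)$ of positive excess, and let $e$ be their total excess. Then $e\le c$, and the cone containing $\omega$ has dimension $c+1-e$. Moreover, the linear forms $\langle\omega',b_i\rangle-f_l(a_i)$ with $i\in S_l$, in the variables $(\omega',f_1,\dots,f_j)$, are independent.
\end{lemma}

\begin{proof}
We first show that the forms $h_i-f_l(a_i)$ with $i\in S_l$ are independent. Otherwise take a minimal dependent set $I'$. It has rank $|I'|-1$, and by Whiteley's theorem this rank is at least $n'+(k+1)(j'-1)$. In particular $j'\ge2$. In the $n'+(k+1)j'$ variables involved, the common kernel has dimension at most $k+1$. So it consists only of the solutions in which all $j'$ functions coincide. But the affine functions defining distinct cells of $T(\omega)$ are distinct, a contradiction.

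Hence the heights that are affine on every $S_l$ form the kernel of an $e\times n$ matrix of rank $e$, with entries in the field generated by the coordinates of the $a_i$. Its product with the generic $n\times(c+1)$ matrix whose rows are the $b_i$ has rank $\min(e,c+1)$. This product annihilates $\omega$, so $e\le c$ and its kernel has dimension $c+1-e$. Each $\omega'$ in the kernel determines the $f_l$. Finally, $c+1-e=c+1+j(k+1)-\sum_l|S_l|$ is the number of variables minus the number of forms, so the forms are independent.
\end{proof}

The next theorem is our main tool when $d$ is large. There are $\Theta(m^{k+2})$ subsets of size at most $k+2$ among $m$ points. We show that $O(\log\log m)$ bits of information per point narrow the small cuts down to about $m^{q+1}$ candidates. The first step of the proof is random sampling in the manner of Haussler and Welzl \cite{HW} and Clarkson and Shor \cite{CS}.

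\begin{theorem}\label{thm:lists}
Let $a_1,\dots,a_m\in\R^k$ be in general position. There are $(\log 4m)^{O(m)}$ open convex sets $U\subseteq\R^m$ with dense union, each with a family $\G(U)$ of at most $m^{q+1}(\log 4m)^{O(1)}$ subsets of $[m]$, such that $\G(U)$ contains every cut of size at most $k+2$ of every $h\in U$.
\end{theorem}

\begin{proof}
We may assume that $m$ is large. For a set $S$ of $k+1$ indices, let $f_S$ be the affine function agreeing with $h$ on $S$. Each difference $f_S(a_i)-f_{S'}(a_i)$ is a linear form in $h$, and taking $i\in S'$ gives $f_S(a_i)-h_i$. Fix $h$ at which none of the nonzero forms of this kind vanishes. Such $h$ are dense. We construct a set $U$ containing $h$ and count the possible outcomes.

\emph{Step 1: sampling.} Let $r=\lceil m/\log m\rceil$. For $R\subseteq[m]$ of size $r$, let $\Pi_R\subset\R^{k+1}$ be the convex hull of the points $(a_i,h_i)$ with $i\in R$, plus the upward vertical ray. Its homogenization is the cone over a simplicial $(k+1)$-polytope with at most $r+1$ vertices. By the Upper Bound Theorem, $\Pi_R$ has $O(m^{q+1})$ complete flags of faces. Say that $i\in[m]$ \emph{conflicts} with a facet if $(a_i,h_i)$ does not satisfy its inequality strictly.

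For each nonempty proper face $G$ of $\Pi_R$, choose a facet $F(G)\supseteq G$ by a rule depending only on the labeled face lattice. A \emph{site} is a set $\tau=\{F(G_0),\dots,F(G_k)\}$, where $G_0\subset\dots\subset G_k$ is a complete flag. Let $L(\tau)$ be the set of indices that conflict with some facet in $\tau$.

Every valid inequality for $\Pi_R$ is a nonnegative combination of $0\le1$ and the facet inequalities of one site. Indeed, tighten it until it supports a face $G$. Subtract the largest multiple of the inequality of $F(G)$ that keeps its normal vector in the normal cone of $G$. What remains is zero or supports a strictly larger face, and we repeat. The faces encountered form a chain, which extends to a complete flag.

If a cut $\{i:h_i\le f(a_i)\}$ is disjoint from $R$, then $z\ge f(x)$ is valid for the points $(x,z)$ of $\Pi_R$. No member of the cut satisfies this inequality strictly, so the cut is contained in some $L(\tau)$.

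Now choose disjoint $r$-sets $R_1,\dots,R_{k+3}$ at random. Consider the open half-spaces below a hyperplane through $k+1$ lifted points or on either side of a vertical hyperplane through $k$ of them. There are at most $m^{k+1}$ of these. One that contains at least $(k+2)\log^2m$ lifted points misses a given sample with probability at most $m^{-k-2}$. We can therefore fix samples that each meet all such half-spaces. Taking the sites of all the samples together, we obtain $O(m^{q+1})$ sites with
\[|L(\tau)|\le\Lambda=O(\log^2m).\]
A cut of size at most $k+2$ misses some sample, so it lies in some $L(\tau)$.

\emph{Step 2: ordering the sites.} The \emph{frame} of $h$ consists of the samples and the signs of all forms $f_S(a_i)-f_{S'}(a_i)$ with $i\in[m]$ and $S,S'\subseteq R_1\cup\dots\cup R_{k+3}$. These are $m^{O(1)}$ forms in $(k+3)r$ variables, so there are $m^{O(r)}=2^{O(m)}$ frames. The frame determines the face lattices of the $\Pi_{R_s}$, and hence the sites.

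Put $g_\tau(i)=+\infty$ if $i$ conflicts with a vertical facet in $\tau$. Otherwise let $g_\tau(i)$ be the maximum of $f_S(a_i)$ over the nonvertical facets $S$ in $\tau$, or $-\infty$ if there are none. Then $i\in L(\tau)$ if and only if $h_i\le g_\tau(i)$. For each $i$, order the sites by decreasing $g_\tau(i)$, breaking ties by a fixed rule. This order depends only on the frame, and the sites with $i\in L(\tau)$ form an initial segment of it.

\emph{Step 3: rounding.} We construct sets $[m]=L_0(\tau)\supseteq\dots\supseteq L_{k+2}(\tau)\supseteq L(\tau)$. Given the sets $L_p(\tau)$, assign to $\tau$ the weight $|L_p(\tau)|^p$. Let $\rho_i$ be the total weight of the sites with $i\in L(\tau)$, and round it up to $\bar\rho_i\in\{0,1,2,4,\dots\}$. Let $L_{p+1}(\tau)$ consist of those $i\in L_p(\tau)$ for which the sites up to and including $\tau$, in the order belonging to $i$, have total weight at most $\bar\rho_i$. Then $L(\tau)\subseteq L_{p+1}(\tau)$ by Step 2, and
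\[\sum_\tau|L_{p+1}(\tau)|^{p+1}\le\sum_\tau|L_p(\tau)|^p\,|L_{p+1}(\tau)|\le\sum_i\bar\rho_i\le2\sum_i\rho_i\le2\Lambda\sum_\tau|L_p(\tau)|^p .\]
It follows that
\begin{equation}\label{eq:moment}
\sum_\tau|L_{k+2}(\tau)|^{k+2}\le m^{q+1}(\log m)^{O(1)}.
\end{equation}
Each $\bar\rho_i$ has $O(\log m)$ possible values, since $\rho_i\le m^{O(1)}$. The sets $L_{k+2}(\tau)$ are determined by the frame and these $(k+2)m$ numbers. So there are $(\log m)^{O(m)}$ outcomes.

Let $U$ be the set of height vectors $h'$ that have the signs prescribed by the frame and satisfy $h'_i>g_\tau(i)$ whenever $i\notin L_{k+2}(\tau)$, where $g_\tau$ is now computed from $h'$. This set contains $h$ and is defined by strict linear inequalities. Every $h'\in U$ has the same sites as $h$, and its conflict sets are contained in the $L_{k+2}(\tau)$. Let $\G(U)$ consist of all subsets of size at most $k+2$ of the sets $L_{k+2}(\tau)$. It contains the required cuts by Step 1, and \eqref{eq:moment} bounds its size.
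\end{proof}

Let $t(m)$ be the largest number of regular triangulations of $m$ points in general position in $\R^k$.

\begin{cor}\label{cor:t}
We have $t(m)\le m^{qm}(\log4m)^{O(m)}$.
\end{cor}

\begin{proof}
For $|Z|=k+2$, let $H_Z\subset\R^m$ be the hyperplane of heights that are affine on $Z$. These hyperplanes are distinct. Every regular triangulation is induced by an open set of heights, and hence by a point of some $U$ lying on no $H_Z$.

Suppose two such points of $U$ induce different triangulations. Move them slightly so that the segment between them crosses the $H_Z$ one at a time. At a point where the subdivision changes, some cell $Z$ has exactly $k+2$ elements. Since $U$ is convex, $Z\in\G(U)$. So the two points are separated by one of the $H\le|\G(U)|$ hyperplanes indexed by $\G(U)$. These have at most $\binom{H+m}{m}\le(3+3H/m)^m$ regions. Summing over $U$ gives the claim.
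\end{proof}

We can now prove the upper bound. The halving argument below is the one Seidel \cite{Sei} used for the asymptotic Upper Bound Theorem. The cone to which we apply it is a relative of the Cayley construction used to bound faces of Minkowski sums, as in \cite{AS}.

\begin{proof}[Proof of Theorem \ref{thm:main}(a)]
By Lemma \ref{lem:perturb}, we may take a generic configuration of $n$ points. We allow the constant in $K$ to grow from line to line.

Since $P$ has dimension $d$, only $\omega=0$ gives heights that are affine on all points. So the normal fan is pointed, and every chamber has a ray. By Lemma \ref{lem:indep}, chambers correspond to triangulations, and the cells of a ray have total excess $c$. A \emph{marked ray} is a ray with an ordering $S_1,\dots,S_j$ of its cells of positive excess. Its \emph{type} is the sequence $\mathbf e=(e_1,\dots,e_j)$ of their excesses, one of the $2^{c-1}$ compositions of $c$. Let $N(\mathbf e)$ be the number of marked rays of type $\mathbf e$. A chamber containing a given ray is determined by a regular triangulation of each $S_l$. Thus
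\begin{equation}\label{eq:sum}
V_k(n,d)\le\sum_{\mathbf e}\frac{N(\mathbf e)}{j!}\prod_{l=1}^j t(k+1+e_l).
\end{equation}

Fix a type, and consider the cone
\[\Gamma=\{(\omega,f_1,\dots,f_j): f_l(a_i)\le\langle\omega,b_i\rangle\text{ for all }i\in[n],\ l\in[j]\},\]
where the $f_l$ are affine functions on $\R^k$. It is pointed and full-dimensional, so it is the cone over a polytope of dimension $D=c+j(k+1)\le(k+2)c$. A marked ray, together with the functions defining its cells, gives a point $v$ of this polytope. Exactly $\sum_l|S_l|=D$ inequalities are tight at $v$, and they are independent by Lemma \ref{lem:indep}. Hence $v$ is a simple vertex, and it determines the marked ray.

Fix a linear function that takes distinct values on the vertices of the polytope. At least half of the $D$ edges at $v$ point in the same direction, up or down. They span a face on which $v$ is the minimum or the maximum, and this face is defined by at most $\lfloor D/2\rfloor\le E$ tight inequalities. So the marked ray is determined by one bit and a tuple
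\[(G_1,\dots,G_j),\qquad G_l\subseteq S_l,\qquad\sum_l|G_l|\le E.\]
Choose a set $X\supseteq\bigcup_lG_l$ of size $m=\min(n,E)$. Since $c\le E\le(k+2)c$, there are at most $2^{O(c)}(n/c)^E$ choices. It remains to count the tuples for fixed $X$. By independence, we can move slightly away from $v$ while keeping any prescribed subset of its inequalities tight and making the others strict. This gives the following property:
\begin{equation}\label{eq:faces}
\text{any sets $G_l'\subseteq G_l$ are simultaneously faces of one height vector on $X$.}
\end{equation}

Suppose first that $k\le2$. For $k=2$, the faces of a height vector on $X$ are determined by the plane graph of its lower envelope and the set of points lying on the envelope. So there are $2^{O(m)}$ possible collections of faces by \cite{ACNS}, each of size $O(m)$. The same is clear for $k=1$. In both cases we also get $t(s)\le2^{O(s)}$. By \eqref{eq:faces}, there are at most $2^{O(c)}c^j$ tuples. As $c^j/j!\le3^c$, every term of \eqref{eq:sum} is at most $2^{O(c)}(n/c)^E$, which proves this case.

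Now suppose that $k\ge3$, so that $q\ge1$. Choose $G_l'\subseteq G_l$ of size $\min(|G_l|,k+2)$, and take heights as in \eqref{eq:faces}. Raising each supporting function slightly shows that the $G'_l$ are cuts of all nearby height vectors. By Theorem \ref{thm:lists} applied to $X$, they all belong to one family $\G(U)$. So there are at most $K^cc^{(q+1)j}$ choices for $(G_1',\dots,G_j')$.

The set $G_l\setminus G'_l$ has at most $e_l-1$ elements, so it can be chosen in at most $2^{O(e_l)}(c/e_l)^{e_l-1}$ ways. Corollary \ref{cor:t} gives $t(k+1+e_l)\le K^{e_l}e_l^{q(e_l-1)}$, since any fixed power of $e_l$ is $2^{O(e_l)}$. Because $q\ge1$ and $e_l\le c$, we have
\[\prod_l(c/e_l)^{e_l-1}e_l^{q(e_l-1)}\le\prod_l c^{q(e_l-1)}=c^{q(c-j)}.\]
Every term of \eqref{eq:sum} is therefore at most
\[K^c(n/c)^E\,\frac{c^{(q+1)j}}{j!}\,c^{q(c-j)}\le(3K)^c\,c^{qc}\,(n/c)^E,\]
and there are $2^{c-1}$ terms.
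\end{proof}

We turn to the constructions. A \emph{family} is a list of points affinely spanning $\R^k$, with heights $h_i(u)$ that are affine functions of a parameter $u\in\R^c$. We write $T(u)$ for its subdivision. Taking $b_i$ to be the coefficient vector of $h_i$ and $\omega=(1,u)$ turns a family into a configuration. To exhibit many chambers, it suffices to find many nonempty open sets of parameters such that $T(u)$ determines which of them contains $u$.

We use two operations. The first overlays several normal fans at additive cost. A gluing step with a similar purpose, for polyhedra given by inequalities, appears in \cite{BX}.

\begin{lemma}\label{lem:sum}
Given finitely many families in $\R^k$ and a bounded set of parameters, there is a family with the same total number of points whose subdivision determines those of all the given families on that set.
\end{lemma}

\begin{proof}
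Let $W$ be large. Translate the $l$th family by $lW$ in the first coordinate, and add the affine function $\ell_l(x)=2lWx_1-l^2W^2$ to its heights. This preserves its cells. The function defining one of them now equals $\ell_l+O(W)$ at all points of all families, uniformly in the parameter. Here the implied constants depend on the given data. At a point of family $l'\ne l$, the height is $\ell_l+(l-l')^2W^2+O(W)$. So for large $W$, the cells of the union that lie in the $l$th family are exactly the cells of that family.
\end{proof}

The second operation uses two more dimensions to overlay many translates of one fan, at the cost of one point for each translate.

\begin{lemma}\label{lem:copy}
Given a family in $\R^k$, a vector $v\in\R^c$, and numbers $\sigma_1<\dots<\sigma_M$, there is a family in $\R^{k+2}$ with $M+1$ more points whose subdivision at $u$ determines $T(u-\sigma_jv)$ for every $j$.
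\end{lemma}

\begin{proof}
Define $y_i$ by $h_i(u-\sigma v)=h_i(u)-\sigma y_i$. Place the old points at $(a_i,y_i,0)$, keeping their heights. For $0\le j\le M$, add the point $p_j=(0,j,1)$ with height $\sigma_1+\dots+\sigma_j$. An affine function $f(x)+\sigma y+\theta z$ agrees with the heights of $p_{j-1}$ and $p_j$ exactly when $\sigma=\sigma_j$ and $\theta$ takes one value determined by $f$. It is then strictly below the other new points, by convexity. On the old points, lying weakly below means $f(a_i)\le h_i(u-\sigma_jv)$. Hence the cells containing $p_{j-1}$ and $p_j$ are precisely the sets $S\cup\{p_{j-1},p_j\}$ with $S\in T(u-\sigma_jv)$.
\end{proof}

Let $N_0$ be a positive integer. Apply the lemma $q$ times, using the numbers $jN_0M^{p}$ with $0\le j<M$ in round $p=0,\dots,q-1$. This raises the dimension by $2q$, adds $q(M+1)$ points, and gives a family that determines
\begin{equation}\label{eq:shifts}
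T(u-jN_0v)\qquad\text{for all integers }0\le j<M^q.
\end{equation}
To end in $\R^k$, we start on a line if $k$ is odd and in the plane if $k$ is even.

\begin{proof}[Proof of Theorem \ref{MainTheorem1}(b)]
Suppose first that $n\ge8kc$. Put $m=\lfloor n/(8c)\rfloor$ and $M=\lfloor n/(4k)\rfloor$. We describe a \emph{block} whose heights depend on one number $s$. For $s\notin\mathbb Z$, its subdivision determines how $s$ compares with each of $0,1,\dots,N_0-1$.

For even $k$, let $N_0=m^2$. Give the points $(0,0),\dots,(m,0)$ heights with successive differences $0,m,\dots,(m-1)m$. Give the points $(0,1),\dots,(m,1)$ heights with successive differences $s-m+1,\dots,s-1,s$. The cell containing $(i,0)$ and $(i+1,0)$ has third vertex $(j,1)$, where $j$ is the number of $t\in\{0,\dots,m-1\}$ with $s<im+t$. This gives all the comparisons.

For odd $k$, let $N_0=m$. Define $\ell_1(x)=m-1$ and $\ell_{i+1}(x)=\ell_i(x)+x/(i+1)-1$. Give the points $x=1,\dots,m+1$ the heights $\max_{i\le m}\ell_i(x)$, and add an \emph{apex} at $0$ with height $s$. The line through the lifted points $i$ and $i+1$ is $\ell_i$, so $\{i,i+1\}$ is a cell exactly when $s>\ell_i(0)=m-i$. We may replace the apex by $m$ coincident points whose heights are affine in $u$. Then $s$ becomes the minimum of these heights, and the subdivision also shows which copy attains it.

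Let $N=N_0M^q$. We use $c$ blocks, with values $s_1(u),\dots,s_c(u)$. If $k$ is even, let $s_l=u_l$. If $k$ is odd, group the coordinates of $u$ into pairs, and let $s_c=u_c$ if one is left over. For a pair $(x,y)$, use two blocks with
\[s=\min_{i\text{ even}}\big(y-N(2ix-i^2)\big),\qquad s'=\min_{i\text{ odd}}\big(y-N(2ix-i^2)\big),\]
where $0\le i\le2m-1$. On each of the $2m-1$ strips $i<x<i+1$, the two minima are attained by the indices $i$ and $i+1$, so the blocks determine the strip. On such a strip, $s-s'=\pm N(2x-2i-1)$ runs through $(-N,N)$. Hence $(x,y)\mapsto(s,s')$ is an invertible affine map there, and the image of the strip contains $(0,N)^2$.

In either case there is a vector $v$ with $s_l(u+\sigma v)=s_l(u)+\sigma$ for all $l$. Consider the bounded set of parameters for which every $s_l$ lies in $(0,N)\setminus\mathbb Z$ and every $x$ lies in a strip. Combine the blocks by Lemma \ref{lem:sum}, on a bounded set large enough to contain the translates in \eqref{eq:shifts}. Then apply Lemma \ref{lem:copy} $q$ times. The resulting family in $\R^k$ has at most $c(2m+2)+q(M+1)\le n$ points. It determines every $\lfloor s_l\rfloor$ and every strip, and each combination of these occurs on a nonempty open set. By Lemma \ref{lem:perturb},
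\[V_k(n,d)\ge\begin{cases}(m^2M^q)^c&\text{if $k$ is even,}\\(mM^q)^c\,m^{\lfloor c/2\rfloor}&\text{if $k$ is odd.}\end{cases}\]
We have $E=(q+2)c$ in the first case and $E=(q+1)c+\lfloor c/2\rfloor$ in the second. Since $m\ge n/(16c)$ and $M\ge n/(8k)$, both bounds are at least $2^{-O(c)}c^{qc}(n/c)^E$.

Now suppose that $n<8kc$, so that $(n/c)^E=2^{O(c)}$. The claim is trivial if $q=0$ or $c$ is bounded. Otherwise put $M=\lfloor c/\log c\rfloor$ and $b=c-qM$. Take the points $0,1,\dots,b+1$ on a line, with height $0$ at the two ends and height $u_i$ at $i\in[b]$. Let $w_i=i(i-b-1)$, which is strictly convex in $i$ and vanishes at the ends.

Given distinct numbers $t_1,\dots,t_b$, choose the $u_i$ in order of increasing $t_i$ as follows. For the heights $u+t_iw$, put the point $i$ on the chord joining the nearest points on either side that are ends or have already been chosen. If $\sigma<t_i$, then for the heights $u+\sigma w$ the point $i$ lies strictly above this chord, so it is in no cell. If $\sigma>t_i$, it is a vertex of the lower envelope. Indeed, at $\sigma=t_i$ the earlier points are vertices by induction and the later points lie above the envelope. So $i$ lies on the envelope, and adding a positive multiple of $w$ makes it a vertex. For fixed $\sigma\ne t_i$, both conclusions persist under small changes of $u$.

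If $k$ is even, add one point off the line, which simply joins every cell. Apply \eqref{eq:shifts} with $v=-w$ and $N_0=1$. We obtain a family in $\R^k$ with $b\le c$ parameters and at most $c+q+3\le n$ points. For distinct $t_i\in(0,M^q)\setminus\mathbb Z$, its subdivision near the corresponding $u$ determines every $\lfloor t_i\rfloor$. Hence
\[V_k(n,d)\ge M^{qb}\ge c^{qc}(\log c)^{-O(c)}.\qedhere\]
\end{proof}

The remaining parts are specializations.

\begin{proof}[Proof of Theorem \ref{thm:main}(c) and (d)]
For fixed $d$, parts (a) and (b) give $V_k(n,d)=\Theta(n^E)$. For $k=1$, we have $q=0$, $K$ is an absolute constant, $d/3\le c\le d$, and $E=\lfloor3(d-2)/2\rfloor\ge c$. This proves (c). Secondary polytopes of $n$ points are the fiber polytopes with $d=n-1$. Then $c=n-k-2$, so the logarithms of both bounds are $qn\log n+O(n\log\log n)$. This proves (d).
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:cs}]
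Take the first family in the proof of (b), which distinguishes $\Omega(n^E)$ open subsets of a bounded set of parameters. Repeat points until there are exactly $n$. Subtract a large constant from all heights, and then add the points $-a_i$ with heights $-h_i(u)$. The resulting configuration is centrally symmetric. On the bounded set, the new points lie far above every function defining an old cell. So the cells avoiding the new points are exactly the old cells, and there are still $\Omega(n^E)$ chambers. By Lemma \ref{lem:perturb}, a small centrally symmetric perturbation makes the polytope $d$-dimensional without decreasing this number. The matching upper bound is Theorem \ref{thm:main}(a).
\end{proof}

\end{document}
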